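\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Fg}{\mathcal F}
\newcommand{\Zg}{\mathcal Z}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Ig}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Existence of phase-slip centers for the Ginzburg--Landau equations in the presence of a constant electric current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reduced time-dependent Ginzburg--Landau model has phase-slip centers. For every normal conductivity and every voltage, an infinite wire supports a time-periodic solution with the Josephson frequency and an exponentially localized electric field, at a constant current not exceeding the depairing current. For a range of conductivities that includes the physical values, the solution tends to the purely superconducting state at both ends. In bounded samples of any shape between superconducting contacts, we obtain a time-periodic solution for every current above the critical one.
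\end{abstract}

\section{Introduction}

A thin wire carrying a direct current need not be either superconducting or normal. It can also be in a resistive state, in which a voltage appears although superconductivity survives in most of the sample. The voltage is produced at isolated spots, called phase-slip centers \cite{SBT,IK}. At such a spot the order parameter collapses periodically, and each collapse allows the phase difference across the spot to change by $2\pi$.

Our purpose is to prove that the time-dependent Ginzburg--Landau equations have solutions of this kind. We use the reduced model of \cite{Al12,ABGS15}, in which the magnetic field is dropped and the unit of length is the coherence length:
\begin{equation}\label{eq:gl}
\left\{\begin{aligned}
&u_t+i\phi u=\Delta u+u(1-|u|^2),\\
&\sigma\Delta\phi=\Div\Im(\bar u\nabla u).
\end{aligned}\right.
\end{equation}
Here $u$ is the complex order parameter, $\phi$ is the electric potential, and $\sigma>0$ is the normal conductivity. Microscopic theory gives $\sigma=1/12$ or $\sigma\approx1/5.79$, according to the type of impurities (see \cite{DBDF}). The system is invariant under the gauge transformations $(u,\phi)\to(e^{i\omega(t)}u,\phi-\dot\omega)$. In a wire it becomes
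\begin{equation}\label{eq:wire}
\left\{\begin{aligned}
&u_t+i\phi u=u_{xx}+u(1-|u|^2),\\
&\Im(\bar uu_x)-\sigma\phi_x=J,
\end{aligned}\right.
\end{equation}
where the total current $J$ is required to be independent of time. For $0\le J\le J_c:=2/(3\sqrt3)$, let $N_J\in[2/3,1]$ be the largest root of $s^2(1-s)=J^2$, and let $q_J=J/N_J$. Then
\begin{equation}\label{eq:pure}
u=\sqrt{N_J}\,e^{iq_Jx},\qquad \phi=0
\end{equation}
is the stable branch of purely superconducting states. It ends at the depairing current $J_c$.

In 1977 Kramer and Baratoff \cite{KB} found numerically that \eqref{eq:wire} also has localized oscillating solutions, which approach \eqref{eq:pure} on both sides. These solutions and their counterparts in finite bridges have been studied extensively by formal and numerical methods; see \cite{AL,IK,BBK}. Most of the rigorous theory concerns steady states. Almog, Berlyand, Golovaty and Shafrir constructed linearly stable superconducting states for weak currents \cite{ABGS15}, and later proved existence for stronger ones \cite{ABGS19}. Steady interfaces are treated in \cite{Al12,Al18}, and the stability of the normal state $u=0$ in \cite{Al08,AH}. The rigorous work closest to ours is that of Rubinstein, Sternberg and Zumbrun \cite{RSZ}. They obtained periodic solutions with phase slips in a finite wire, by bifurcation from the normal state; see also \cite{PRS} for films and \cite{RSK} for a wire held at a constant voltage. Solutions obtained by this bifurcation have small amplitude everywhere. To our knowledge, the existence of a phase-slip center in a superconducting background has not been proved for any value of the parameters.

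We call a solution \emph{periodic with voltage $V>0$} if
\begin{equation}\label{eq:per}
u(\cdot,t+T)=-u(\cdot,t),\qquad\phi(\cdot,t+T)=\phi(\cdot,t),\qquad T=\frac{2\pi}V .
\end{equation}
The minus sign comes from our choice of gauge, in which the phases at the two ends advance by $\pi$ and $-\pi$ in each period. We write $\av f=T^{-1}\int_0^Tf\,dt$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and $V>0$. There exist $J\in(0,J_c]$ and a smooth solution $(u,\phi)$ of \eqref{eq:wire} on $\R\times\R$, with $|u|\le1$, that has the following properties.
\begin{enumerate}
\item It satisfies \eqref{eq:per} and
\begin{equation}\label{eq:sym}
u(-x,t)=\bar u(x,t),\qquad \phi(-x,t)=-\phi(x,t).
\end{equation}
In particular, $u(0,\cdot)$ is real and vanishes in every period.
\item There are $C,c>0$ such that
\begin{equation}\label{eq:loc}
|u_t+i\phi u|+|\phi_x|\le Ce^{-c|x|},\qquad \av{\phi(-\infty,\cdot)-\phi(+\infty,\cdot)}=V.
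\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\lim_{X\to\infty}\frac1X\int_0^X\max_t\big||u(x,t)|^2-N_J\big|\,dx=0 .
\end{equation}
\item If $\sigma\le1/2$, then $|u|^2\to N_J$ as $|x|\to\infty$, uniformly in $t$. If in addition $J<J_c$, there are $C,c>0$ and $\vartheta\in C^1(\R)$, with $\vartheta(t+T)=\vartheta(t)+\pi$, such that
\begin{equation}\label{eq:exp}
\big|u-\sqrt{N_J}\,e^{i(q_Jx\pm\vartheta(t))}\big|+|\phi\pm\dot\vartheta(t)|\le Ce^{-c|x|}\qquad\text{for }\pm x\ge0 .
\end{equation}
\item We have $J\le C_0\sigma^{1/4}$ with an absolute constant $C_0$. Hence there is $\sigma_0>0$ such that $J<J_c$ and \eqref{eq:exp} hold for all $\sigma<\sigma_0$ and all $V>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The solution is not a gauge transform of a steady state. Indeed, by \eqref{eq:sym} the gauge factor would be constant, and \eqref{eq:per} would then force $u\equiv0$. Part 4 shows that, for small $\sigma$, resistive and superconducting states coexist at currents far below $J_c$. The exponent $1/4$ is the one found by matched asymptotics in \cite{DBDF} for the current that stalls a normal--superconducting interface. A related rigorous result for steady states on a half-line appears in \cite{Al18}.
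\end{remark}

The construction starts from bounded samples, where no restriction on the geometry is needed. Let $\Omega$ be a bounded Lipschitz domain of any dimension. Let $\Gamma_+,\Gamma_-$ be disjoint compact subsets of $\partial\Omega$ of positive surface measure (the endpoints, if $\Omega$ is an interval). They represent contacts with two bulk superconductors, through which a constant current $I$ is driven:
\begin{equation}\label{eq:bc}
\left\{\begin{aligned}
&u=e^{\pm i\vartheta(t)},\quad\phi=\mp\dot\vartheta(t)&&\text{on }\Gamma_\pm,\\
&\partial_\nu u=0,\quad \partial_\nu\phi=0&&\text{on }\partial\Omega\setminus(\Gamma_+\cup\Gamma_-),\\
&\int_{\Gamma_+}\big(\Im(\bar u\nabla u)-\sigma\nabla\phi\big)\cdot\nu=I.
\end{aligned}\right.
\end{equation}
The phase $\vartheta$ is one of the unknowns, and $2\dot\vartheta$ is the voltage between the contacts. For periodic solutions we require $\vartheta(t+T)=\vartheta(t)+\pi$. The weak formulation is given in Section~\ref{sec:bdd}. Let $I_c$ be the supremum of the currents for which a steady solution exists.

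\begin{theorem}\label{thm:link}
Let $\sigma>0$.
\begin{enumerate}
\item For every $V>0$ there is $I>0$ such that \eqref{eq:gl}, \eqref{eq:bc} has a periodic solution with voltage $V$.
\item The current $I_c$ is finite, and for every $I>I_c$ the problem \eqref{eq:gl}, \eqref{eq:bc} has a periodic solution with some voltage $V>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the ac Josephson effect for a link of arbitrary size and shape. Over a period, $u^2$ has winding number $\pm1$ on $\Gamma_\pm$. Hence $u$ vanishes, in every period, somewhere on each path between the contacts along which it is continuous in space and time. The contacts in \eqref{eq:bc} are superconducting, whereas those of \cite{ABGS15,RSZ} are normal.
\end{remark}

\begin{remark}
We do not prove uniqueness or stability of the periodic solutions. For $\sigma\ge\sigma_0$ we do not exclude $J=J_c$. For $\sigma>1/2$ we do not exclude a sequence of increasingly separated dips of $|u|$ far from the center, and this is why \eqref{eq:mean} is stated in the mean.
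\end{remark}

To prove Theorem~\ref{thm:link} we prescribe the mean voltage and treat the current as an unknown, as Katriel \cite{Ka} did for travelling waves in sine-Gordon rings. The symmetry \eqref{eq:sym} is the one exploited in \cite{RSZ}. The main difficulty is to let the length of the wire tend to infinity. The current might tend to zero, the voltage might spread along the wire, or the far field might be one of the many spatially periodic steady states. We rule out the first two possibilities by bounding the power dissipated to the right of a point by the power dissipated near that point. As in Saint-Venant's principle \cite{To}, this gives exponential decay. It also shows that a spatial Hamiltonian is almost conserved from the contact to the center, and the value imposed by the contact selects the state \eqref{eq:pure}.

Section~\ref{sec:bdd} contains the proof of Theorem~\ref{thm:link}. In Section~\ref{sec:long} we derive estimates that are uniform in the length of the wire. Parts 1--3 of Theorem~\ref{thm:main} are proved in Section~\ref{sec:inf}, and part 4 in Section~\ref{sec:small}. We use the standard local $L^p$, Schauder and subsolution estimates for linear parabolic equations \cite{Li} throughout.

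\section{Periodic solutions in bounded samples}\label{sec:bdd}

In this section constants depend only on $\Omega$, $\Gamma_\pm$ and $\sigma$, and $(f,g)=\Re\int_\Omega f\cdot\bar g$. Let $\Hg_0$ be the space of $H^1(\Omega)$ functions, real or complex according to context, that vanish on $\Gamma_+\cup\Gamma_-$. Let $\A$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\|\nabla v\|_2^2$ on $\Hg_0$. It is positive and has a compact inverse. Let $\zeta$ minimize the Dirichlet integral among functions equal to $\pm1$ on $\Gamma_\pm$. Then $|\zeta|\le1$, $\nabla\zeta$ is orthogonal to $\nabla\Hg_0$, and $G:=\|\nabla\zeta\|_2^2>0$. On the real space $\Hg_1=\Hg_0\oplus\R\zeta$, the norm $\|\nabla\eta\|_2$ is equivalent to the $H^1$ norm. We write $[\eta]$ for the value of $\eta\in\Hg_1$ on $\Gamma_+$, and set
\[
b(\vartheta)=\cos\vartheta+i\zeta\sin\vartheta .
\]

A solution of \eqref{eq:gl}, \eqref{eq:bc} is a triple $(u,\phi,\vartheta)$ with $|u|\le1$, $\vartheta\in H^1_{\rm loc}(\R)$, $\phi\in L^2_{\rm loc}(\R;\Hg_1)$ and
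\[
v:=u-b(\vartheta)\in H^1_{\rm loc}(\R;L^2(\Omega))\cap L^2_{\rm loc}(\R;D(\A)),
\]
such that for almost every $t$
\begin{subequations}\label{eq:weak}
\begin{gather}
u_t+i\phi u=-\A v+u(1-|u|^2),\qquad \dot\vartheta=-[\phi],\label{eq:weaka}\\
\int_\Omega(j-\sigma\nabla\phi)\cdot\nabla\eta=2I[\eta]\qquad\text{for all }\eta\in\Hg_1,\label{eq:weakb}
\end{gather}
\end{subequations}
where $j=\Im(\bar u\nabla u)$. The solution is steady if $u,\vartheta$ are independent of $t$ and $\phi=0$. From now on we write
\[
w=u_t+i\phi u .
\]

\begin{proposition}\label{prop:energy}
Every periodic solution with voltage $V$ satisfies
\begin{equation}\label{eq:energy}
\big\langle\|w\|_2^2+\sigma\|\nabla\phi\|_2^2\big\rangle=IV .
\end{equation}
In particular $I>0$.
\end{proposition}

\begin{proof}
Write $w=v_t+z$, where $z=\partial_tb(\vartheta)+i\phi u$. By \eqref{eq:weaka},
\[
\|w\|_2^2=-\frac d{dt}\Big(\frac12\|\nabla v\|_2^2+\frac14\|1-|u|^2\|_2^2\Big)-(z,\A v).
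\]
Fix $t$. Let $\phi_k$ be the truncation of $\phi$ at the levels $\pm k$, where $k>|[\phi]|$. Then $z_k=\partial_tb+i\phi_ku$ belongs to $\Hg_0$, and so
\[
(z_k,\A v)=(\nabla z_k,\nabla u)=(\nabla\partial_tb,\nabla b)+\int_\Omega j\cdot\nabla\phi_k .
\]
Let $k\to\infty$ and use \eqref{eq:weakb} with $\eta=\phi$. We obtain
\[
(z,\A v)=\frac12\frac d{dt}\|\nabla b\|_2^2+\sigma\|\nabla\phi\|_2^2-2I\dot\vartheta .
\]
Since $\av{\dot\vartheta}=V/2$, averaging gives \eqref{eq:energy}. Its left-hand side is positive because $\av{[\phi]}\ne0$.
\end{proof}

We use the Leray--Schauder theorem \cite{LS} in the following form. Let $X$ be a Banach space, and let $\Fg:[V_1,V_2]\times[0,1]\times X\to X$ be continuous and compact. Suppose that each map $\Fg(V,0,\cdot)$ is constant, and that the fixed points of all the maps $\Fg(V,\tau,\cdot)$ form a bounded set. Then $\{(V,\xi):\xi=\Fg(V,1,\xi)\}$ has a connected subset that meets both $\{V_1\}\times X$ and $\{V_2\}\times X$.

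\begin{proof}[Proof of Theorem~\ref{thm:link}]
\emph{Step 1: The fixed point problem.} Let $X$ consist of the pairs $(v,\psi)$, where $v\in L^2_{\rm loc}(\R;\Hg_0)$ satisfies $v(t+T)=-v(t)$, and $\psi$ is real, continuous and $T$-periodic with $\av\psi=0$. After rescaling time by $V$, this space is independent of $V$. Given $(v,\psi)\in X$, set
\[
\vartheta=\frac{Vt}2+\psi,\qquad u=b(\vartheta)+v,\qquad \hat u=\frac u{\max(1,|u|)},\qquad j=\Im(\overline{\hat u}\,\nabla u),
\]
and
\begin{equation}\label{eq:I}
I=\frac{\sigma GV}4+\frac12\Big\langle\int_\Omega j\cdot\nabla\zeta\Big\rangle .
\end{equation}
Let $\phi(t)\in\Hg_1$ be the solution of \eqref{eq:weakb} with these $j$ and $I$. Then
\begin{equation}\label{eq:phi}
\|\phi(t)\|_{H^1}\le C(\|\nabla u(t)\|_2+|I|).
\end{equation}
Taking $\eta=\zeta$ shows that $\av{[\phi]}=-V/2$. We can therefore define $\Fg(V,\tau,(v,\psi))=(\tilde v,\tilde\psi)\in X$ by
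\begin{align*}
\tilde\psi_t&=-\tau\big([\phi]+V/2\big),\\
\tilde v_t+\A\tilde v&=\tau\hat u\,(1-|\hat u|^2-i\phi)-\partial_tb(Vt/2+\tilde\psi).
\end{align*}
The second equation is solved by Fourier series in $t$, and the $L^2$ norm of its right-hand side over a period controls those of $\tilde v_t$ and $\A\tilde v$. Also, $\tilde\psi$ is bounded in $H^1(0,T)$ when $(v,\psi)$ is bounded. Since $D(\A)$ is compactly embedded in $\Hg_0$, the map $\Fg$ is compact. If $(v,\psi)$ converges in $X$, then $\hat u$ converges boundedly in measure, so $j$ converges in $L^2$. It follows that $I$ and $\Fg$ are continuous. For $\tau=0$ the map is constant.

\emph{Step 2: Bounds for fixed points.} A fixed point satisfies
\[
u_t+\A v=\tau\hat u\,(1-|\hat u|^2-i\phi).
\]
Take the inner product with $u-\hat u\in\Hg_0$. The right-hand side contributes zero, and $(u_t,u-\hat u)=\frac12\frac d{dt}\|u-\hat u\|_2^2$. Since $\hat u$ is the projection of $u$ onto a convex set,
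\[
(\A v,u-\hat u)=(\nabla u,\nabla(u-\hat u))\ge\|\nabla(u-\hat u)\|_2^2 .
\]
Averaging gives $u=\hat u$. Thus $|u|\le1$, $|v|\le2$, and fixed points with $\tau=1$ are periodic solutions. Now take the inner product with $v$. By \eqref{eq:I} and \eqref{eq:phi},
\[
\av{\|\nabla v\|_2^2}\le C\av{1+\|\phi\|_2+|\dot\vartheta|}\le C\big(1+V+\av{\|\nabla v\|_2}\big).
\]
Consequently,
\begin{equation}\label{eq:apriori}
\av{\|\nabla v\|_2^2}\le C(1+V),\qquad\Big|I-\frac{\sigma GV}4\Big|\le C(1+V)^{1/2},
\end{equation}
and $\|\psi\|_\infty\le CT(1+V)$. The Leray--Schauder theorem applies on every interval $[V_1,V_2]\subset(0,\infty)$. With Proposition~\ref{prop:energy}, this proves part 1.

\emph{Step 3: Small voltages.} Steady solutions satisfy $\|\A v\|_2\le C$ and $2I=\int_\Omega j\cdot\nabla\zeta$, so $I_c<\infty$. Consider periodic solutions with voltages $V_k\to0$. Their currents $I_k$ are bounded by \eqref{eq:apriori}. By \eqref{eq:energy}, there are times $t_k$ at which \eqref{eq:weak} holds and $\|w_k\|_2+\|\nabla\phi_k\|_2\to0$. Then $\A v_k(t_k)$ is bounded in $L^2$. Along a subsequence, $I_k$ and $e^{i\vartheta_k(t_k)}$ converge, and $v_k(t_k)$ converges in $\Hg_0$. The limit is a steady solution. Hence $\limsup I_k\le I_c$.

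\emph{Step 4: Conclusion.} Let $I>I_c$. By Step 3, all periodic solutions with a sufficiently small voltage $V_1$ have current less than $I$. By \eqref{eq:apriori}, all those with a sufficiently large voltage $V_2$ have current greater than $I$. The current is continuous on a connected set of solutions joining these two voltages, so it takes the value $I$.
\end{proof}

\begin{proposition}\label{prop:bridge}
For all $L,V>0$ there are $J>0$ and a smooth solution of \eqref{eq:wire} on $[-L,L]\times\R$ that satisfies $|u|\le1$, \eqref{eq:per}, \eqref{eq:sym} and
\begin{equation}\label{eq:bcL}
u(\pm L,t)=e^{\pm i\vartheta(t)},\qquad\phi(\pm L,t)=\mp\dot\vartheta(t),\qquad\vartheta(t+T)=\vartheta(t)+\pi .
\end{equation}
\end{proposition}

\begin{proof}
For $\Omega=(-L,L)$ we have $\zeta=x/L$, and \eqref{eq:weakb} says that $j-\sigma\phi_x=I=:J$. If $v(-x,t)=\bar v(x,t)$, then $j$ is even, $\phi$ is odd, and $\tilde v$ has the same symmetry as $v$. We may thus apply the Leray--Schauder theorem in the closed real subspace of symmetric pairs.

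The resulting $v$ belongs to $C(\R;\Hg_0)$. Hence $\phi=\sigma^{-1}\int_0^x(j-J)$ and $\dot\vartheta=-\phi(L,\cdot)$ are bounded. By the $L^p$ estimates for $v$, the functions $u$ and $u_x$ are H\"older continuous, and then so are $\phi$ and $\dot\vartheta$. Each application of the Schauder estimates now gains one parabolic derivative.
\end{proof}

\section{Estimates for long wires}\label{sec:long}

Let $(u,\phi,J)$ be given by Proposition~\ref{prop:bridge}, with $L\ge4$. In this section $C$ and $c$ are positive constants that depend on $\sigma$ and $V$, but not on $L$. We use the gauge invariant, $T$-periodic quantities
\[
N=|u|^2,\qquad E=-\phi_x,\qquad j=J-\sigma E,\qquad H=\tfrac12|u_x|^2-\tfrac14(1-N)^2,
\]
and the following functions of $x$:
\[
n=\av N,\qquad h=\av H,\qquad m=\av\phi+\frac V2,\qquad P=\av{|w|^2+\sigma E^2}.
\]
Thus $P$ is the density of dissipated power. We extend it by zero outside $[-L,L]$, and set
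\[
D(x)=\int_x^\infty P,\qquad P^*(x)=\int_{x-1}^{x+1}P .
\]
By \eqref{eq:sym}, \eqref{eq:energy} and \eqref{eq:bcL},
\begin{equation}\label{eq:ends}
D(0)=\frac{JV}2,\quad m(0)=\frac V2,\quad m(L)=0,\quad h(L)\ge0,\quad w(\pm L,t)=0 .
\end{equation}

Direct differentiation, using \eqref{eq:wire}, gives
\begin{gather}
(\partial_t+i\phi)u_x=w_x+iEu,\qquad\sigma E_x=-\Im(\bar uw),\qquad H_x=\Re(\bar u_xw),\label{eq:id}\\
N_t-N_{xx}=2N(1-N)-2|u_x|^2 .\label{eq:N}
\end{gather}
Averaging \eqref{eq:N}, we get
\begin{equation}\label{eq:n}
n''=2\av{|u_x|^2-N(1-N)}=4h+1-4n+3\av{N^2}.
\end{equation}
We also have $\Re(\bar u_{xx}w)=|w|^2-\frac12(1-N)N_t$ and $\Re(\bar u_xw_x)=\frac12\partial_t|u_x|^2-Ej$. Therefore
\begin{equation}\label{eq:h2}
h''=\av{|w|^2-Ej}=P+Jm'.
\end{equation}
Integrating from $L$ and using \eqref{eq:ends} yields
\begin{equation}\label{eq:h1}
h'=\av{\Re(\bar u_xw)}=Jm-D .
\end{equation}

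For $a\in[-L,L]$, define the local gauge
\[
u^a=u\exp\Big(i\int_0^t\phi(a,s)\,ds\Big),\qquad\phi^a=\phi-\phi(a,t).
\]
Note that $(u^0,\phi^0)=(u,\phi)$.

\begin{proposition}\label{prop:local}
We have $J\le C$. For each $R$, every derivative of $(u^a,\phi^a)$ is bounded on $\{|x-a|\le R,\ |x|\le L\}\times\R$, uniformly in $a$ and $L$. Furthermore, on $[-L,L]$,
\begin{gather}
\av{|w|^2+|w_x|^2+E^2}\le CP^*,\label{eq:cacc}\\
\max_t\big(|N-n|+|N_x-n'|+|H-h|+|j-J|\big)\le C\sqrt{P^*}.\label{eq:osc}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: The current.} Multiply \eqref{eq:n} by a cutoff function and integrate by parts twice. Since $0\le N\le1$, we get $\int_0^1\av{|u_x|^2}\le C$. Hence
\[
J=\int_0^1\av{j+\sigma E}\,dx\le C+(\sigma JV)^{1/2}.
\]
It follows that $J\le C$ and $\int_{-L}^LP=JV\le C$.

\emph{Step 2: Regularity.} Let $\Ig\subset[-L,L]$ be a unit interval. Since $|u_{xx}|\le|w|+1$, the function $u_{xx}$ is bounded in $L^2(\Ig\times(0,T))$. The Gagliardo--Nirenberg inequality and $|u|\le1$ give
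\[
\|u_x\|_{L^4(\Ig)}^4\le C\big(1+\|u_{xx}\|_{L^2(\Ig)}^2\big).
\]
Thus $E$ is bounded in $L^4(\Ig\times(0,T))$. Hence $\phi^a$ and $u^a_t-u^a_{xx}$ are bounded in $L^4$ on space-time cylinders of fixed size centered on $x=a$. For $a=\pm L$, the function $u^a$ is constant on $x=a$. We apply the local $L^4$ estimates, in the interior if $|a|\le L-1$ and at the boundary if $a=\pm L$. As $4$ exceeds the parabolic dimension $3$, they give uniform H\"older bounds for $u^a$ and $u^a_x$, and hence for $\phi^a$. Schauder estimates then bound all derivatives. In particular, all derivatives of $E$ are bounded on $[-L,L]\times\R$. This controls the change of gauge between any two points at bounded distance, and the assertion follows for all $a$ and $R$.

\emph{Step 3: Proof of \eqref{eq:cacc} and \eqref{eq:osc}.} Applying $\partial_t+i\phi$ to the equation for $u$ gives
\[
w_t+i\phi w-w_{xx}=(1-N)w-2u\Re(\bar uw)+2iEu_x+iE_xu .
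\]
Let $w^a=u^a_t+i\phi^au^a$. By \eqref{eq:id} and Step 2, $|w^a_t-w^a_{xx}|\le C(|w|+|E|)$ for $|x-a|\le1$. Also $w^a=0$ at $x=\pm L$. The local $L^2$ estimate and periodicity therefore show that the integral of $\av{|w_x|^2+|w_{xx}|^2}$ over $\{|x-a|\le1/2,\ |x|\le L\}$ is at most $CP^*(a)$. Since $\sigma|E_x|\le|w|$, the Sobolev inequality in $x$ gives \eqref{eq:cacc}.

By \eqref{eq:id}, the time derivatives of $N$, $N_x$, $H$ and $j$ are bounded by $C(|w|+|w_x|+|E|)$. As $\av j-J=-\sigma\av E$, \eqref{eq:osc} follows from \eqref{eq:cacc}.
\end{proof}

The next proposition is the central estimate of the paper.

\begin{proposition}\label{prop:decay}
We have $J\ge c$. On $[0,L]$,
\begin{equation}\label{eq:decay}
D+m^2\le CP^*\le Ce^{-cx},\qquad|h-h(L)|\le Ce^{-cx}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: We show that, on $[0,L]$,}
\begin{equation}\label{eq:key}
n\,\dist(m,V\Z)^2\le P,\qquad nD\le CP^*.
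\end{equation}
Fix $x\in[0,L]$ and $k\in\Z$. Set $\mu=m(x)-kV$ and
\[
\Theta(t)=\exp\Big(i\int_0^t(\phi(x,s)-\mu)\,ds\Big),\qquad U=\Theta u(x,\cdot),\qquad U_1=\Theta u_x(x,\cdot).
\]
Since $T(\av\phi-\mu)=(2k-1)\pi$, both $U$ and $U_1$ are $T$-periodic. By \eqref{eq:id},
\begin{equation}\label{eq:U}
\dot U+i\mu U=\Theta w,\qquad\dot U_1+i\mu U_1=\Theta(w_x+iEu).
\end{equation}
Choose $k$ so that $|\mu|=\dist(m,V\Z)$. If $\hat U_l$ are the Fourier coefficients of $U$, then
\[
\av{|w|^2}=\sum_{l\in\Z}(lV+\mu)^2|\hat U_l|^2\ge\mu^2n,
\]
which is the first inequality in \eqref{eq:key}.

Next, \eqref{eq:U} gives $\Re(\bar u_xw)=\Re(\bar U_1\dot U)+\mu j$. Substituting this into \eqref{eq:h1}, we find that the term $\mu J$ cancels:
\[
D-kJV=\sigma\mu\av E-\Re\av{\bar U_1\dot U}.
\]
Since $\av{\dot U}=0$, Wirtinger's inequality gives $|\av{\bar U_1\dot U}|\le V^{-1}\av{|\dot U_1|^2}^{1/2}\av{|\dot U|^2}^{1/2}$. By \eqref{eq:U} and \eqref{eq:cacc}, we conclude that
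\[
|D-kJV|\le C(\mu^2+P^*).
\]
Now $0\le D\le JV/2$ on $[0,L]$, so $D\le|D-kJV|$ for every integer $k$. Multiplying by $n\le1$ and using $n\mu^2\le P\le CP^*$ completes the proof of \eqref{eq:key}.

\emph{Step 2: The lower bound on $J$.} Recall that $h(L)\ge0$. Let $x_0$ be the smallest point of $[0,L]$ such that $h\ge-1/8$ on $[x_0,L]$. By \eqref{eq:n}, $n''\ge\frac12-4n$ on this interval. If $[a,a+1]\subset[x_0,L]$ and $M$ is the maximum of $n$ on $[a,a+1]$, then
\[
2M\ge n(a)+n(a+1)-2n(a+\tfrac12)\ge\tfrac14\big(\tfrac12-4M\big).
\]
Hence $M\ge1/24$. At a point $x$ where this maximum is attained, \eqref{eq:key} gives
\[
D(a+2)\le D(x)\le CP^*(x)\le C\big(D(a-1)-D(a+2)\big).
\]
Thus $D(a+2)\le\frac C{1+C}D(a-1)$ for all $a\ge x_0$; for $a>L-1$ the left-hand side is zero. Since $D\le JV$, we get $D(x)\le CJe^{-c(x-x_0)}$ for $x\ge x_0$. By \eqref{eq:h1}, $|h'|\le C\sqrt P$, so
\[
|h(x_0)-h(L)|\le C\sum_{l\ge0}D(x_0+l)^{1/2}\le C\sqrt J .
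\]

Suppose that $J$ is smaller than a suitable constant. Then $h(x_0)>-1/8$, and therefore $x_0=0$. Choose $x\in[0,1]$ with $n(x)\ge1/24$. We have
\[
|m(x)-V/2|\le\int_0^1|\av E|\le(JV/\sigma)^{1/2}\le V/4 .
\]
By \eqref{eq:key} and \eqref{eq:cacc}, $V^2/384\le P(x)\le CP^*(x)\le CJ$. This proves that $J\ge c$.

\emph{Step 3: Exponential decay.} At every point,
\[
c\le J=\av j+\sigma\av E\le C(n+P)^{1/2}.
\]
Combining this with \eqref{eq:key}, \eqref{eq:cacc} and $D\le C$, we obtain $D\le C(n+P)D\le CP^*$ on $[0,L]$. Hence $D(x+1)\le\frac C{1+C}D(x-1)$, and so $P^*(x)\le D(x-1)\le Ce^{-cx}$. Finally, $|h'|\le C\sqrt{P^*}$ and $Jm=h'+D$, which gives the remaining bounds in \eqref{eq:decay}.
\end{proof}

Far from the center, $n$ almost solves an autonomous equation. Indeed,
\[
\tfrac14N_x^2+j^2=N|u_x|^2=2HN+\tfrac12N(1-N)^2 .
\]
Let $F_L(s)=\frac12s(1-s)^2+2h(L)s-J^2$. By \eqref{eq:n}, \eqref{eq:osc} and \eqref{eq:decay},
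\begin{equation}\label{eq:ode}
|n'^2-4F_L(n)|+|n''-2F_L'(n)|\le Ce^{-cx}\qquad\text{on }[0,L].
\end{equation}

\section{The infinite wire}\label{sec:inf}

We now mark the solutions of Section~\ref{sec:long} with a subscript $L$. By Propositions~\ref{prop:local} and~\ref{prop:decay}, along some sequence $L\to\infty$ we have $J_L\to J>0$, $h_L(L)\to h_\infty$, and $(u_L,\phi_L)\to(u,\phi)$ in $C^\infty_{\rm loc}(\R^2)$. The limit solves \eqref{eq:wire}, and satisfies $|u|\le1$, \eqref{eq:per} and \eqref{eq:sym}. Since the decay is uniform, $D_L\to D$, and in particular $D(0)=JV/2$. The identities \eqref{eq:id}--\eqref{eq:h1} and all the estimates of Section~\ref{sec:long} hold for the limit, with $h(L)$ replaced by $h_\infty$ and $F_L$ by
\[
F(s)=\tfrac12s(1-s)^2+2h_\infty s-J^2 .
\]
In this section constants may depend on the limiting solution. Although the contacts have disappeared in the limit, they determine $h_\infty$.

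\begin{proposition}\label{prop:select}
We have $J\le J_c$ and
\begin{equation}\label{eq:F}
F(s)=\tfrac12(s-N_J)^2(s-N_*),\qquad N_*=2-2N_J .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:ode}, a subsequence of the functions $y\mapsto n_L(L-y)$ converges in $C^2_{\rm loc}([0,\infty))$ to a solution of
\begin{equation}\label{eq:auto}
\tilde n'^2=4F(\tilde n),\qquad\tilde n''=2F'(\tilde n),
\end{equation}
with $\tilde n(0)=1$ and $0\le\tilde n\le1$. Thus $F(1)\ge0$, which means $2h_\infty\ge J^2>0$. It follows that $F'>0$ on $[1,\infty)$. In particular $\tilde n''(0)>0$, and the bound $\tilde n\le1$ forces $\tilde n'(0)<0$. Hence $F>0$ on $[1,\infty)$. Since $F(0)<0$, the largest zero $s_0$ of $F$ lies in $(0,1)$.

If $s_0$ were simple, $\tilde n$ would decrease to $s_0$ at a finite point $y_0$ and would be even about $y_0$. It would then cross the level $1$ at $2y_0$ with positive slope, which is impossible. So $s_0$ is a multiple zero. The three zeros of $F$ add up to $2$, so the remaining one is $2-2s_0$, and $s_0\ge2/3$. Evaluating $F$ at $0$ gives $J^2=s_0^2(1-s_0)$. Therefore $J\le J_c$ and $s_0=N_J$.
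\end{proof}

\begin{remark}
Steady solutions on $(-L,L)$ satisfy \eqref{eq:ode} with no error term, so the same argument shows that $\limsup_{L\to\infty}I_c\le J_c$. By Theorem~\ref{thm:link}, every current greater than $J_c$ is therefore carried by a periodic solution in all sufficiently long finite wires.
\end{remark}

Every sequence $x_k\to\infty$ has a subsequence along which $n(x_k+\cdot)$ converges in $C^2_{\rm loc}(\R)$ to a bounded solution of \eqref{eq:auto}. If $J=J_c$, then $2F'(s)=3(s-2/3)^2$. Such a solution is then convex, hence equal to $2/3$. Thus
\begin{equation}\label{eq:crit}
n(x)\to N_J\quad\text{as }x\to\infty,\qquad\text{if }J=J_c .
\end{equation}

Suppose now that $J<J_c$, and set
\[
\lambda=(6N_J-4)^{1/2},\qquad\gamma=(N_J/\sigma)^{1/2}.
\]
By \eqref{eq:F}, the bounded solutions of \eqref{eq:auto} on $\R$ are the constant $N_J$ and the translates of the Langer--Ambegaokar profile \cite{LA},
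\[
n_*(x)=N_J-\frac{\lambda^2}2\sech^2\frac{\lambda x}2 .
\]
This profile has a single critical point, a nondegenerate minimum with $n_*(0)=N_*$. Define the set of dips
\[
\Zg=\big\{x>0:\ n'(x)=0,\ n(x)\le\tfrac12(N_*+N_J)\big\}.
\]
Let $x_k\to\infty$. If $x_k\in\Zg$, then $n(x_k+\cdot)\to n_*$, so the distance from $x_k$ to the rest of $\Zg$ tends to infinity. If instead $\dist(x_k,\Zg)\to\infty$, no subsequence can converge to a translate of $n_*$. We conclude that
\begin{equation}\label{eq:dips}
\begin{gathered}
\{x>0:\dist(x,\Zg)\le R\}\text{ has density zero for every }R,\\
n(x)\to N_J\quad\text{as }\min\{x,\dist(x,\Zg)\}\to\infty .
\end{gathered}
\end{equation}

The numbers $\lambda$ and $\gamma$ are the decay rates of steady disturbances of the modulus and of the electric field, respectively (compare \cite{DBDF}). We next show that there are no distant dips when the field decays faster.

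\begin{proposition}\label{prop:nodips}
If $J<J_c$ and $\lambda<\gamma$, then $\Zg$ is bounded and $|n-N_J|\le Ce^{-cx}$ for $x\ge0$.
\end{proposition}

\begin{proof}
Suppose that $\Zg$ is unbounded. Below, $\beta$ is an arbitrary number with
\[
\lambda<\beta<\min(\gamma,\sqrt2\lambda),
\]
and $\alpha$ is chosen so that $\beta<2\alpha<\sqrt2\lambda$.

\emph{Step 1: A linear system.} Since $|j|\le C\sqrt N$ and $j\to J$, we have $N\ge c$ for large $x$. In that region $\rho=|u|$ and $j$ satisfy
\[
\rho_t=\rho_{xx}+\rho-\rho^3-\frac{j^2}{\rho^3},\qquad\Big(\frac jN\Big)_t=\Big(\frac{j_x}N\Big)_x+E .
\]
Let $f=\rho_t$. Then $|w|^2=f^2+\sigma^2E_x^2/N$, and $(f,E)$ solves
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
E_t&=E_{xx}-\frac{N_x}NE_x-\frac N\sigma E-\frac{2j}{\sigma\rho}f,\\
f_t&=f_{xx}+\Big(1-3N+\frac{3j^2}{N^2}\Big)f+\frac{2\sigma j}{\rho^3}E_t .
\end{aligned}\right.
\end{equation}
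We regard this as a linear system whose coefficients are bounded with all their derivatives. Interior $L^2$ estimates, applied alternately to the two equations, bound every derivative of $(f,E)$ locally by its $L^2$ norm on a larger set.

If the coefficients are evaluated at $N=N_J$ and $j=J$, then in terms of $g=\sigma E/\sqrt{N_J}$ the system reads
\begin{equation}\label{eq:const}
g_t=g_{xx}-\gamma^2g-2q_Jf,\qquad f_t=f_{xx}-\lambda^2f+2q_Jg_t .
\end{equation}
We claim that its square integrable, $T$-periodic solutions on $x>0$ satisfy
\begin{equation}\label{eq:lindecay}
\av{f^2+g^2+g_x^2}(x)\le Ce^{-2\alpha x}\int_0^\infty\av{f^2+g^2}\qquad\text{for }x\ge1 .
\end{equation}
Let $f_\omega,g_\omega$ be the Fourier coefficients in time, where $\omega\in V\Z$, and let $Y_\omega=(f_\omega,(1+|\omega|)^{1/2}g_\omega)$. Then $Y_\omega''=M_\omega Y_\omega$, where $M_\omega=i\omega\,\mathrm{Id}+\OO((1+|\omega|)^{1/2})$. The eigenvalues $z$ of $M_\omega$ solve
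\[
(z-i\omega-\lambda^2)(z-i\omega-\gamma^2)=-4iq_J^2\omega .
\]
Writing $z-i\omega=z_1+iz_2$, we get
\[
z_2^2=(\lambda^2-z_1)(\gamma^2-z_1),\qquad4q_J^2\omega=z_2(\lambda^2+\gamma^2-2z_1).
\]
If $z_1<\lambda^2$, then $|z_2|\ge\lambda^2-z_1$ and $z_2\omega\ge0$, so $|z|\ge|z_2+\omega|\ge\lambda^2-z_1$. The inequality $|z|\ge\lambda^2-z_1$ is trivial if $z_1\ge\lambda^2$. In both cases,
\[
2(\Re\sqrt z)^2=|z|+z_1\ge\lambda^2>2\alpha^2 .
\]
Thus $M_\omega$ has a principal square root $B_\omega$, whose eigenvalues have real part greater than $\alpha$. Square integrability implies $Y_\omega'=-B_\omega Y_\omega$. As $|\omega|\to\infty$ we have $B_\omega=\sqrt{i\omega}\,\mathrm{Id}+\OO(1)$. Hence $\|e^{-xB_\omega}\|\le Ce^{-\alpha x}$ for $x\ge0$, uniformly in $\omega$. The interior estimates bound $\sum_\omega(|Y_\omega(1)|^2+|Y_\omega'(1)|^2)$ by $C\int_0^\infty\av{f^2+g^2}$, and \eqref{eq:lindecay} follows.

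\emph{Step 2: We show that $D=\OO(e^{-\beta x})$.} Let $x_k\to\infty$ with $\dist(x_k,\Zg)\to\infty$ and $D(x_k)>0$. The functions $D(x_k)^{-1/2}(f,E)(x_k+\cdot,\cdot)$ are bounded in $L^2((0,\infty)\times(0,T))$ by a constant that depends only on $\sigma$ and $T$. By \eqref{eq:osc} and \eqref{eq:dips}, the translated coefficients of \eqref{eq:lin} converge to their values at $N=N_J$, $j=J$. A subsequence therefore converges in $C^\infty_{\rm loc}(\{x>0\})$ to a solution to which \eqref{eq:lindecay} applies. Since $D\le CP^*$, we obtain
\[
\limsup_{k\to\infty}\frac{D(x_k+\ell)}{D(x_k)}\le C_1e^{-2\alpha\ell}\qquad\text{for every }\ell\ge2,
\]
where $C_1$ is independent of $\ell$ and of the sequence.

Fix $\ell$ with $C_1e^{-2\alpha\ell}<e^{-\beta\ell}$. Then there is $R$ such that $D(x+\ell)\le e^{-\beta\ell}D(x)$ whenever $\min\{x,\dist(x,\Zg)\}\ge R$. By \eqref{eq:dips}, this applies at $x=k\ell$ for all positive integers $k$ outside a set of density zero. As $D$ is nonincreasing, $D(x)\le e^{-(\beta-o(1))x}$. Since $\beta$ is arbitrary in an open interval, the claim follows.

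\emph{Step 3: We show that $m=\OO(e^{-\beta x})$.} Use \eqref{eq:id}, and \eqref{eq:U} with $k=0$, to write
\[
\sigma m''=\av{\Im(\bar uw)}=nm+\Im\av{\bar U\dot U}.
\]
By Wirtinger's inequality, \eqref{eq:decay} and Step 2,
\[
|m''-(n/\sigma)m|\le C\av{|\dot U|^2}\le C(P+m^2)\le CP^*\le Ce^{-\beta x}.
\]
Since $\beta<\gamma$, we can choose $\kappa>0$ small and $R$ large with the following properties. For $x\ge R$ we have $n/\sigma\ge2\kappa$. If also $\dist(x,\Zg)\ge R$, then $n/\sigma\ge\beta^2+2\kappa$. Set
\[
p(x)=\min\big\{\beta,\ \kappa\,(\dist(x,\Zg)-R)_+\big\},\qquad\Psi(x)=\exp\Big(-\int_R^xp\Big).
\]
Then $|p'|\le\kappa$, and almost everywhere on $[R,\infty)$
\[
-\Psi''+(n/\sigma)\Psi=(p'-p^2+n/\sigma)\Psi\ge\kappa\Psi\ge\kappa e^{-\beta x}.
\]
As $m\to0$, the maximum principle gives $|m|\le C\Psi$. By \eqref{eq:dips}, $p=\beta$ outside a set of density zero. Thus $\Psi=e^{-(\beta-o(1))x}$, and the claim follows as in Step 2.

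\emph{Step 4: Exclusion of distant dips.} By \eqref{eq:n}, \eqref{eq:h1}, \eqref{eq:osc} and the last two steps,
\[
\Rg:=n''-2F'(n)=4(h-h_\infty)+3\av{(N-n)^2}=\OO(e^{-\beta x}).
\]
The function $n'^2-4F(n)$ tends to zero and has derivative $2n'\Rg$, so it too is $\OO(e^{-\beta x})$. Let $x_k\in\Zg$ tend to infinity. By \eqref{eq:F}, $|n(x_k)-N_*|\le Ce^{-\beta x_k}$. The difference $y=n-n_*(\cdot-x_k)$ satisfies $y'(x_k)=0$ and
\[
y''=(\lambda^2-3\lambda^2s_k+3y)y+\Rg,\qquad s_k=\sech^2\frac{\lambda(x-x_k)}2 .
\]
Hence $Y=(y'^2+\lambda^2y^2)^{1/2}$ satisfies
\[
Y(x_k)\le Ce^{-\beta x_k},\qquad|Y'|\le(\lambda+Cs_k+CY)Y+Ce^{-\beta x}.
\]
Fix $\varepsilon>0$ so that $\lambda+C\varepsilon<\beta$. The integral of $s_k$ is independent of $k$. Gronwall's inequality, applied backwards from $x_k$, therefore gives $Y(x)\le C_2e^{-\beta x}$ as long as $Y\le\varepsilon$ on $[x,x_k]$, with $C_2$ independent of $k$. Choose $R_1>0$ with $C_2e^{-\beta R_1}<\varepsilon$. By continuity, the bound holds on all of $[R_1,x_k]$ when $k$ is large. Letting $k\to\infty$, we find that $|n(x)-N_J|\le Ce^{-\beta x}$ for all $x\ge R_1$. This contradicts $n(x_k)\to N_*$.

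Thus $\Zg$ is bounded, and $y=n-N_J$ tends to zero by \eqref{eq:dips}. By \eqref{eq:ode}, $y''=(\lambda^2+3y)y+\OO(e^{-cx})$. The maximum principle now gives exponential decay of $y$.
\end{proof}

\begin{proof}[Proof of parts 1--3 of Theorem~\ref{thm:main}]
Part 1 holds by construction, and $0<J\le J_c$ by Propositions~\ref{prop:decay} and~\ref{prop:select}. The function $|w|^2+\sigma E^2$ is uniformly Lipschitz in $t$, and its time average decays exponentially. It therefore decays exponentially itself. Since $m\to0$ and $\phi$ is odd, \eqref{eq:loc} follows. We get \eqref{eq:mean} from \eqref{eq:osc}, together with \eqref{eq:crit} or \eqref{eq:dips}.

Let $\sigma\le1/2$. If $J=J_c$, part 3 follows from \eqref{eq:crit} and \eqref{eq:osc}. If $J<J_c$, then $N_J<1$ implies
\[
\gamma^2\ge2N_J>6N_J-4=\lambda^2 .
\]
Hence $|N-N_J|\le Ce^{-cx}$, by Proposition~\ref{prop:nodips} and \eqref{eq:osc}. For large $x$ write $u=\rho e^{i\chi}$. Then
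\[
\chi_x=\frac jN=q_J+\OO(e^{-cx}),\qquad\chi_t+\phi=\frac{\Im(\bar uw)}N=\OO(e^{-cx}).
\]
So $\chi-q_Jx$ converges exponentially, as $x\to\infty$, to a function $\vartheta(t)$ with $\dot\vartheta=-\phi(+\infty,\cdot)$. Its increment over a period is $TV/2=\pi$. This proves \eqref{eq:exp} for $x\ge0$, and \eqref{eq:sym} gives it for $x\le0$.
\end{proof}

\section{Small conductivity}\label{sec:small}

It remains to prove part 4 of Theorem~\ref{thm:main}. In this section all constants are absolute. The solution constructed in Section~\ref{sec:inf} satisfies $J\le J_c<1/2$ and
\begin{equation}\label{eq:quantum}
\int_0^T\!\!\int_\R(|w|^2+\sigma E^2)\,dx\,dt=JVT=2\pi J .
\end{equation}
The idea is that a zero of $u$ costs energy of order $J$ on each dyadic scale between $(\sigma/J)^{1/3}$ and $J$. By \eqref{eq:quantum}, the number of such scales must be bounded. Short periods require a separate argument.

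\begin{proposition}
We have $J^4\le C\sigma$.
\end{proposition}

\begin{proof}
After a translation in time we may assume that $u(0,0)=0$.

\emph{Step 1: The function $\varrho=\sqrt n$ has Lipschitz constant at most $2$.} We have $n'^2\le4n\av{|u_x|^2}$, and $n''\ge2\av{|u_x|^2}-2n$ by \eqref{eq:n}. Hence $(\sqrt{n+\varepsilon})''\ge-1$ for every $\varepsilon>0$. A function on $\R$ with oscillation at most $1$ and second derivative at least $-1$ has slope at most $\sqrt2$ in absolute value. Now let $\varepsilon\to0$.

\emph{Step 2: Comparison of consecutive scales.} For $k\ge0$ set
\begin{gather*}
r_k=2^{-k}\min(1,\sqrt T),\qquad Q_k=(0,2r_k)\times(r_k^2/4,\,8r_k^2),\\
\delta_k^2=\iint_{Q_k}(|w|^2+\sigma E^2),\qquad\epsilon_k=\delta_k+r_k^{3/2}.
\end{gather*}
The rectangles $Q_k$ lie in $\{0<t<8T\}$, and no point belongs to more than three of them. Hence $\sum_k\delta_k^2\le CJ$. Choose $t_k\in(r_k^2,2r_k^2)$ such that
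\begin{equation}\label{eq:tk}
\int_0^{2r_k}(|w|^2+\sigma E^2)(x,t_k)\,dx\le\frac{\delta_k^2}{r_k^2},
\end{equation}
and set
\[
S_k=r_k^{-1}\|u(\cdot,t_k)\|_{L^2(0,r_k)}.
\]
Since $u$ is smooth and $u(0,0)=0$, the sum $\sum_kS_k^2$ is finite.

Fix $k\ge1$. By \eqref{eq:sym}, $u(0,t_k)=A$ and $u_x(0,t_k)=iB$ with $A,B$ real. By \eqref{eq:tk}, $\|u_{xx}(\cdot,t_k)\|_{L^2(0,2r_k)}\le2\epsilon_k/r_k$. Therefore, for $0<x<2r_k$,
\begin{equation}\label{eq:taylor}
|u(x,t_k)-A-iBx|\le C\epsilon_kr_k^{1/2},\qquad|u_x(x,t_k)-iB|\le C\epsilon_kr_k^{-1/2}.
\end{equation}
Let
\[
\Lambda(r)=r^{-2}\int_0^r|A+iBx|^2\,dx=\frac{A^2}r+\frac{B^2r}3 .
\]
Since $|\partial_t|u||\le|w|$, the functions $|u(\cdot,t_{k\pm1})|$ differ from $|u(\cdot,t_k)|$ by at most $Cr_k\delta_k$ in $L^2(0,2r_k)$. With \eqref{eq:taylor}, this gives
\[
|S_l-\Lambda(r_l)^{1/2}|\le C\epsilon_k\qquad\text{for }|l-k|\le1 .
\]
Now $\Lambda(2r)+\Lambda(r/2)=\frac52\Lambda(r)$. Hence $(S_{k-1}^2+S_{k+1}^2)^{1/2}\ge\sqrt{5/2}\,S_k-C\epsilon_k$, and so
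\begin{equation}\label{eq:convex}
\tfrac52S_k^2-S_{k-1}^2-S_{k+1}^2\le C\epsilon_kS_k .
\end{equation}
We also have $|B|\le Cr_k^{-1/2}(S_k+\epsilon_k)$. Average the inequality $J\le|u||u_x|+\sigma|E|$ over $(0,r_k)$ at time $t_k$. Using \eqref{eq:tk} and \eqref{eq:taylor}, we obtain
\begin{equation}\label{eq:Jk}
J\le CS_k(S_k+\epsilon_k)+\sigma^{1/2}r_k^{-3/2}\delta_k\le C(S_k^2+\epsilon_k^2)+\sigma r_k^{-3}.
\end{equation}

\emph{Step 3: We show that $M:=\sup_kS_k(r_k+J)^{-1/2}\le C$.} This supremum is finite. Since $\epsilon_l\le C\sqrt J+r_l^{3/2}$, we have $\epsilon_lS_l\le CM(J+\sqrt{Jr_l}+r_l^2)$. The difference operator on the left of \eqref{eq:convex} obeys the maximum principle, annihilates $2^{-k}$, and has the fundamental solution $\frac23\,2^{-|k-l|}$. As $S_k\to0$, it follows that
\begin{equation}\label{eq:green}
S_k^2\le2^{-k}S_0^2+C\sum_{l\ge1}2^{-|k-l|}\epsilon_lS_l\le2^{-k}S_0^2+CM(r_k+J).
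\end{equation}

If $r_0=1$, then $S_0\le1$. Otherwise $r_0=\sqrt T$. By \eqref{eq:quantum}, the oscillation in time of $\|u(\cdot,t)\|_{L^2(0,r)}$ is then at most $r_0\sqrt{2\pi J}$, and its root mean square is $\|\varrho\|_{L^2(0,r)}$. By Step 1,
\begin{equation}\label{eq:top}
|S_k-\varrho(0)r_k^{-1/2}|\le C(r_0+J)^{1/2}\qquad\text{for }k=0,1 .
\end{equation}
In particular $S_0\le S_1+C(r_0+J)^{1/2}$, and we combine this with \eqref{eq:green} for $k=1$. In both cases we get $S_0^2\le C(1+M)(r_0+J)$. Now \eqref{eq:green} gives $M^2\le C(1+M)$, so $M\le C$.

\emph{Step 4: Long periods.} Let $k_0\ge1$ be the smallest index with $r_{k_0}\le J$. Then $r_{k_0-1}\le2J$ and $r_{k_0}\ge\frac12\min(J,r_0)$. Summing \eqref{eq:convex} gives
\[
\frac12\sum_{k\ge k_0}S_k^2\le S_{k_0-1}^2+C\sum_{k\ge k_0}\epsilon_kS_k .
\]
By Step 3, $S_{k_0-1}^2\le CJ$. Also $\sum_{k\ge k_0}\epsilon_k^2\le CJ$. Hence $\sum_{k\ge k_0}S_k^2\le CJ$. Summing \eqref{eq:Jk} over $k_0\le k<k_0+K$, we get
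\[
KJ\le CJ+8^K\sigma r_{k_0}^{-3}.
\]
A fixed $K\ge C+1$ yields
\begin{equation}\label{eq:long}
J\min(J,r_0)^3\le C\sigma .
\end{equation}

\emph{Step 5: Short periods.} Let $a=\theta J$, where $\theta\in(0,1/4]$ is an absolute constant to be chosen. The constants $C$ below do not depend on $\theta$. By \eqref{eq:long} we may assume that $r_0<\theta'J$, where $\theta'=\theta'(\theta)\le\theta$ is as small as we wish. Then $T=r_0^2\le a^2$. By \eqref{eq:top} and Step 3, $\varrho(0)^2\le Cr_0(r_0+J)\le C\theta'J^2$. We fix $\theta'$ so that $\varrho(0)\le a$.

By \eqref{eq:mean}, $\sup\varrho\ge\sqrt{2/3}>4a$, so there is a point $x_1$ with $\varrho(x_1)=4a$. Write $\Ig_s=(x_1-sa,x_1+sa)$. By Step 1, $\varrho\ge2a$ on $\Ig_1$, while $\varrho\le10a$ and $|n'|\le Ca$ on $\Ig_3$. By \eqref{eq:N}, $N_t-N_{xx}\le2N$. Since $T\le a^2\le1$, the local bound for subsolutions gives $N\le Ca^2$ on $\Ig_2\times\R$. Integrating \eqref{eq:n} over $\Ig_2$ gives the first of the following bounds, and the other two follow from it:
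\begin{equation}\label{eq:box}
\int_{\Ig_2}\av{|u_x|^2}\le Ca,\qquad\int_{\Ig_2}\big|h+\tfrac14\big|\le Ca,\qquad\int_{\Ig_2}\av{|j|}\le Ca^2 .
\end{equation}

Let $\eta\in C_c^\infty(\Ig_2)$ satisfy $0\le\eta\le1$, $\eta=1$ on $\Ig_1$, and $a|\eta'|+a^2|\eta''|\le C$. Set $\Xi=Ja^3/\sigma$. Since $\sigma Ej=Jj-j^2\le J|j|$, \eqref{eq:h2} and \eqref{eq:box} give
\[
\int\eta^2\av{|w|^2}=\int(\eta^2)''\big(h+\tfrac14\big)+\int\eta^2\av{Ej}\le\frac Ca(1+\Xi).
\]
By \eqref{eq:id}, $j_t=EN+\partial_x\Im(\bar uw)-2\Im(\bar u_xw)$. Average this in time, multiply by $\eta^2$ and integrate. The Cauchy--Schwarz inequality gives
\[
\int\eta^2\av{EN}\le C\int\eta\,\big\langle|w|\,(|u_x|+|u|/a)\big\rangle\le C(1+\Xi)^{1/2}.
\]
On the other hand,
\[
\sigma\int\eta^2\av{EN}=J\int\eta^2n-\int\eta^2\av{jN}\ge8Ja^3-Ca^4=(8-C\theta)Ja^3 .
\]
Choose $\theta$ so that $C\theta\le4$. Then $4\Xi\le C(1+\Xi)^{1/2}$, and hence $\theta^3J^4/\sigma=\Xi\le C$. This proves the proposition and completes the proof of Theorem~\ref{thm:main}.
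\end{proof}

\begin{thebibliography}{99}
\bibitem{SBT} W.~J. Skocpol, M.~R. Beasley, and M.~Tinkham, ``Phase-slip centers and nonequilibrium processes in superconducting tin microbridges,'' \emph{J. Low Temp. Phys.}, vol.~16, pp.~145--167, 1974.

\bibitem{IK} B.~I. Ivlev and N.~B. Kopnin, ``Electric currents and resistive states in thin superconductors,'' \emph{Adv. Phys.}, vol.~33, pp.~47--114, 1984.

\bibitem{Al12} Y.~Almog, ``The interface between the normal state and the fully superconducting state in the presence of an electric current,'' \emph{Commun. Contemp. Math.}, vol.~14, 2012.

\bibitem{ABGS15} Y.~Almog, L.~Berlyand, D.~Golovaty, and I.~Shafrir, ``Existence and stability of superconducting solutions for the Ginzburg--Landau equations in the presence of weak electric currents,'' \emph{J. Math. Phys.}, vol.~56, 071502, 2015. arXiv:1409.2128.

\bibitem{DBDF} A.~J. Dolgert, T.~Blum, A.~T. Dorsey, and M.~Fowler, ``Nucleation and growth of the superconducting phase in the presence of a current,'' \emph{Phys. Rev. B}, vol.~57, 1998. arXiv:cond-mat/9709125.

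\bibitem{KB} L.~Kramer and A.~Baratoff, ``Lossless and dissipative current-carrying states in quasi-one-dimensional superconductors,'' \emph{Phys. Rev. Lett.}, vol.~38, pp.~518--521, 1977.

\bibitem{AL} L.~G. Aslamazov and A.~I. Larkin, ``Josephson effect in superconducting point contacts,'' \emph{JETP Lett.}, vol.~9, 1969.

\bibitem{BBK} V.~V. Baranov, A.~G. Balanov, and V.~V. Kabanov, ``The bifurcation phenomena in the resistive state of the narrow superconducting channels,'' arXiv:1107.5147, 2011.

\bibitem{ABGS19} Y.~Almog, L.~Berlyand, D.~Golovaty, and I.~Shafrir, ``Existence of superconducting solutions for a reduced Ginzburg--Landau model in the presence of strong electric currents,'' \emph{SIAM J. Math. Anal.}, vol.~51, pp.~873--912, 2019.

\bibitem{Al18} Y.~Almog, ``The maximal current carried by a normal-superconducting interface in the absence of magnetic field,'' arXiv:1812.05701, 2018.

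\bibitem{Al08} Y.~Almog, ``The stability of the normal state of superconductors in the presence of electric currents,'' \emph{SIAM J. Math. Anal.}, vol.~40, pp.~824--850, 2008.

\bibitem{AH} Y.~Almog and B.~Helffer, ``Global stability of the normal state of superconductors in the presence of a strong electric current,'' \emph{Comm. Math. Phys.}, vol.~330, 2014. arXiv:1310.1626.

\bibitem{RSZ} J.~Rubinstein, P.~Sternberg, and K.~Zumbrun, ``The resistive state in a superconducting wire: bifurcation from the normal state,'' \emph{Arch. Ration. Mech. Anal.}, vol.~195, pp.~117--158, 2010. arXiv:0712.3531.

\bibitem{PRS} L.~Peres Hari, J.~Rubinstein, and P.~Sternberg, ``Kinematic and dynamic vortices in a thin film driven by an applied current and magnetic field,'' \emph{Physica D}, vol.~261, 2013.

\bibitem{RSK} J.~Rubinstein, P.~Sternberg, and J.~Kim, ``On the behavior of a superconducting wire subjected to a constant voltage difference,'' \emph{SIAM J. Appl. Math.}, vol.~70, 2010.

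\bibitem{Ka} G.~Katriel, ``Existence of travelling waves in discrete sine-Gordon rings,'' \emph{SIAM J. Math. Anal.}, vol.~36, 2005. arXiv:nlin/0312042.

\bibitem{To} R.~A. Toupin, ``Saint-Venant's principle,'' \emph{Arch. Ration. Mech. Anal.}, vol.~18, pp.~83--96, 1965.

\bibitem{Li} G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LS} J.~Leray and J.~Schauder, ``Topologie et \'equations fonctionnelles,'' \emph{Ann. Sci. \'Ecole Norm. Sup.}, vol.~51, pp.~45--78, 1934.

\bibitem{LA} J.~S. Langer and V.~Ambegaokar, ``Intrinsic resistive transition in narrow superconducting channels,'' \emph{Phys. Rev.}, vol.~164, pp.~498--510, 1967.
\end{thebibliography}
\end{document}
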